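# Sharp dimension thresholds in the Bernstein–von Mises theorem for covariance and precision matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkar, Khare, Ghosh and Wand proved a total variation Bernstein–von Mises (BvM) theorem for a $p\times p$ covariance or precision matrix when $p^5=o(n)$, and a version for decomposable graphical models. We find the exact conditions. In the unstructured model, $p^3=o(n)$ suffices for their three families of priors, and the exponent cannot be lowered. For an arbitrary graph and a well-conditioned precision matrix, the classical BvM approximation holds if and only if $\sum_i(2+\deg i)^2=o(n)$. For a decomposable graph, some Gaussian approximation holds if and only if the total number of vertices, edges and triangles is $o(n)$. Each threshold comes with matching finite-sample upper and lower bounds.

## 1. Setting and previous results

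Let $G$ be a graph on $\{1,\dots,p\}$ with $m$ edges and $t$ triangles. Put
$$d=p+m,\qquad D=\sum_{i=1}^p(2+\deg i)^2,\qquad\text{so that}\quad 4d\le D\le 4d^2 .$$
Let $\mathcal M_G$ be the $d$-dimensional space of symmetric matrices whose off-diagonal entries vanish outside the edges of $G$. Let $\mathcal P_G$ be its positive definite cone. We write $|\cdot|$ for the Euclidean (Frobenius) norm of vectors, matrices and tensors, and $\|\cdot\|$ for the operator norm.

Given data $y_1,\dots,y_n\in\mathbb R^p$, let $S=n^{-1}\sum_i y_iy_i^\top$. The Gaussian log-likelihood is
$$\ell(\Omega)=\tfrac n2\big(\log\det\Omega-\operatorname{tr}S\Omega\big),\qquad \Omega\in\mathcal P_G .$$
Let $\hat\Omega$ be its maximizer, $\hat\Sigma=\hat\Omega^{-1}$, and $\chi=\|\hat\Omega\|\|\hat\Sigma\|$. The posterior of $\Omega$ under a prior density $\pi$ is $\Pi\propto\pi e^{\ell}$. Under the flat prior it is $\Pi_0\propto e^\ell$.

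For $A\in\mathcal M_G$, let $\Phi_A$ be the Gaussian law on $\mathcal M_G$ with density proportional to
$$\exp\big\{-\tfrac n4\operatorname{tr}[(\hat\Sigma(\Omega-A))^2]\big\}.$$
The classical BvM approximation is $\Phi=\Phi_{\hat\Omega}$.

The unstructured model is the complete graph, for which $\hat\Sigma=S$. In that case $\Pi^{\rm cov}$ denotes the posterior of $\Sigma=\Omega^{-1}$, and $\Phi^{\rm cov}$ is the Gaussian law with density proportional to $\exp\{-\frac n4\operatorname{tr}[(S^{-1}(\Sigma-S))^2]\}$.

The best previous results that I know of are the following.

* **Results for these models.** Sarkar, Khare, Ghosh and Wand [1] prove $\mathrm{TV}(\Pi^{\rm cov},\Phi^{\rm cov})\to0$ and $\mathrm{TV}(\Pi,\Phi)\to0$ when $p^5=o(n)$. For decomposable graphs they require $\min(p^2a_G^3,d^3)\log^3p=o(n)$, where $a_G\ge1+\max_i\deg i$ is a graph parameter. Earlier work [2, 3] treats functionals and spectral projectors.
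* **General Laplace bounds.** Kasprzak, Giordano and Broderick [4] and Katsevich [5] obtain errors of order $d/\sqrt n$. For $\Pi_0$ this gives the condition $d^2=o(n)$, which is $p^4=o(n)$ in the unstructured model. Katsevich [6] identifies the leading error term up to a remainder of order $d^2/n$, and shows that $d^2=o(n)$ cannot be relaxed for general models.
* **Wishart matrices.** The transition from Wishart to Gaussian matrices occurs at $n\asymp p^3$ [7, 8]. See [9] for the critical window and [10] for a finite-sample upper bound. This essentially settles one special case: the precision matrix of the complete graph under a conjugate prior. Brennan, Bresler and Huang [11] obtain thresholds, in terms of subgraph counts, for a subset of the entries of an isotropic Wishart matrix. That law is a marginal of a Wishart law, whereas $\Pi_0$ is a restriction of a Wishart density to a subspace.

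## 2. New results

Throughout, $c,C,n_0$ are positive absolute constants, $c$ and $C$ may change from line to line, and $n\ge n_0$. In asymptotic statements, $p$, $G$, the prior and the sampling law may depend on $n$. We use the following sampling assumption, which is weaker than those of [1].

**(S)** The $y_i$ are i.i.d. with mean zero and covariance $\Omega_0^{-1}$, where $\Omega_0\in\mathcal P_G$. For a fixed $\Lambda$, the eigenvalues of $\Omega_0$ lie in $[1/\Lambda,\Lambda]$ and $\max_j\mathbb E y_{1j}^4\le\Lambda$.

For $L\ge1$, let $\mathcal C(L)$ be the class of possibly improper priors $\pi(\Omega)=\det(\Omega)^b e^{-q(\Omega)}$ on $\mathcal P_G$, where $q$ is $C^1$ on the cone of all positive definite matrices and
$$|b|\le L,\qquad 0\preceq\nabla q(\Omega)\preceq L(1+\|\Omega^{-1}\|)\,I .$$
Section 8 shows that the inverse Wishart, diagonal scale-mixed inverse Wishart and matrix-$F$ priors of [1] lie in $\mathcal C(L)$ with $L=O(p)$.

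**Theorem 1 (unstructured model).** Let $G$ be complete.

(a) Assume (S), $p^3=o(n)$, and $\pi\in\mathcal C(L)$ with $L=O(p)$. Then
$$\mathrm{TV}(\Pi^{\rm cov},\Phi^{\rm cov})+\mathrm{TV}(\Pi,\Phi)=O_P\big(\sqrt{p^3/n}\big).$$

(b) Assume (S) and $p^3=o(n)$. Let $\mathcal B=\{\Sigma\succ0:\|\Sigma-S\|\le M_n\sqrt{p/n}\}$, where either $M_n\to\infty$, or $p\to\infty$ and $M_n$ is a sufficiently large constant. Suppose that the prior density $\pi_1$ of $\Sigma$ satisfies, in probability,
$$\Pi^{\rm cov}(\mathcal B)\to1,\qquad \sup_{\Sigma\in\mathcal B}|\pi_1(\Sigma)/\pi_1(S)-1|\to0 .$$
Then $\mathrm{TV}(\Pi^{\rm cov},\Phi^{\rm cov})\to0$ in probability. The analogous statement holds for $\Omega$, with the ball centred at $S^{-1}$.

(c) Under the prior $\Sigma\sim IW(\nu+p-1,\Psi)$ with $\nu>0$ and $\Psi\succ0$, for every data set and every Gaussian law $N$,
$$\min\{\mathrm{TV}(\Pi^{\rm cov},N),\mathrm{TV}(\Pi,N)\}\ge c\min\Big\{1,\sqrt{p^3/(n+\nu)}\Big\}.$$

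The prior hypothesis in (b) is the flatness and contraction assumption of [1], with the constant in the radius made explicit. Thus the exponent 5 in the main theorems of [1] can be replaced by 3, and by nothing smaller.

The next three theorems are deterministic. They hold for every real $n\ge n_0$ and every $S$ for which $\hat\Omega$ exists. They therefore also cover the $G$-Wishart prior $\det(\Omega)^{\beta/2}e^{-\operatorname{tr}(\Psi\Omega)/2}$, whose posterior is $\Pi_0$ after the substitution
$$(n,S)\longmapsto\Big(n+\beta,\ \frac{nS+\Psi}{n+\beta}\Big).\tag{1}$$

**Theorem 2 (classical approximation, every graph).**
$$c\chi^{-1}\min\{1,\sqrt{D/n}\}\le \mathrm{TV}(\Pi_0,\Phi)\le C\chi^2\sqrt{D/n}.$$
Moreover, $\mathrm{TV}(\Pi_0,\Phi)\ge c\min\{1,\sqrt{d/n}\}$ whatever the value of $\chi$.

A different Gaussian can succeed when $\Phi$ fails. Let $B_1,\dots,B_d$ be an orthonormal basis of $V=\hat\Sigma^{1/2}\mathcal M_G\hat\Sigma^{1/2}$, and define the basis-independent quantity
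$$\kappa=\sum_{i,j,k=1}^d\operatorname{tr}(B_iB_jB_k)^2 .$$
Let $N_*$ be the Gaussian law with the mean and covariance of $\Pi_0$. Infima over $N$ run over all Gaussian laws on $\mathcal M_G$.

**Theorem 3 (best Gaussian approximation, every graph).**
$$c\min\{1,\sqrt{\kappa/n}\}-C\frac dn\le\inf_N\mathrm{TV}(\Pi_0,N)\le\mathrm{TV}(\Pi_0,N_*)\le C\Big(\sqrt{\frac\kappa n}+\frac dn\Big).$$
Also $\kappa\le d^{3/2}$. Hence $d^{3/2}=o(n)$ suffices for every graph, with no eigenvalue assumption.

If $G$ is decomposable, number its vertices so that each $\mathrm{pa}(i)=\{j<i:j\sim i\}$ is a clique. Let $k_i$ be its size and $\mathrm{fa}(i)=\mathrm{pa}(i)\cup\{i\}$. With $[\cdot]^0$ denoting padding by zeros, put
$$\tilde\Omega=\sum_{i=1}^p\Big(\frac{n+k_i+2}{n}\big[(S_{\mathrm{fa}(i)})^{-1}\big]^0-\frac{n+k_i+1}{n}\big[(S_{\mathrm{pa}(i)})^{-1}\big]^0\Big).$$

**Theorem 4 (decomposable graphs).** If $G$ is decomposable, then for every such $S$,
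$$\kappa=p+\tfrac32m+\tfrac34t,$$
and
$$c\min\{1,\sqrt{\kappa/n}\}\le\inf_N\mathrm{TV}(\Pi_0,N)\le\mathrm{TV}(\Pi_0,\Phi_{\tilde\Omega})\le C\sqrt{\kappa/n}.$$

**Corollary 5.** Assume (S), and set the distances below equal to 1 when $\hat\Omega$ does not exist. All limits are in probability.

(a) For arbitrary graphs, $\mathrm{TV}(\Pi_0,\Phi)\to0$ if and only if $D=o(n)$.

(b) For decomposable graphs, $\mathrm{TV}(\Pi_0,\Phi_{\tilde\Omega})\to0$ if and only if $p+m+t=o(n)$.

(c) Suppose $d=o(n)$, which each of these conditions implies. Then both equivalences hold with $\Pi$ in place of $\Pi_0$ for priors in $\mathcal C(L)$ with $L^2p=o(n)$. This includes $G$-Wishart priors with $\beta$ and $\|\Psi\|$ bounded.

(d) Suppose, as in [1], that $G$ is unknown, that its posterior probability tends to 1, and that an estimator satisfies $\mathbb P(\hat G=G)\to1$. Then the sufficiency statements in (c) hold for the model-averaged posterior, with the Gaussian laws built from $\hat G$.

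The table shows the quantity that is required to be $o(n)$.

| Graph | [1] | From [4, 5] | Classical Gaussian (sharp) | Best Gaussian (sharp) |
|---|---|---|---|---|
| Complete | $p^5$ | $p^4$ | $p^3$ | $p^3$ |
| Band of width $k\le p/2$ | $\min(p^2k^6,p^3k^3)\log^3p$ | $p^2k^2$ | $pk^2$ | $pk^2$ |
| Star | $p^3\log^3p$ | $p^2$ | $p^2$ | $p$ |

For every bounded-degree graph, decomposable or not, the classical threshold is $p=o(n)$.

**Sources of the method.** Applying a log-Sobolev inequality on a neighbourhood of the mode is the method of [4, 5]. The idea that a well-chosen Gaussian absorbs the linear and quadratic parts of the error appears in [12]. The lower bound in Theorem 2 is an instance of Stein's method.

## 3. Normal form and tools

Put $\epsilon=\sqrt{2/n}$ and $JW=\hat\Sigma^{1/2}W\hat\Sigma^{1/2}$. Then $V=J\mathcal M_G$ contains $I$. Let $P$ be the orthogonal projection onto $V$. Define $X\in V$ and $R$ by
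$$J\Omega=I+\epsilon X,\qquad R=(I+\epsilon X)^{-1}.$$
The likelihood equations say that $\operatorname{tr}SW=\operatorname{tr}\hat\Sigma W$ for all $W\in\mathcal M_G$. So in the coordinate $X$, the law $\Phi$ becomes the standard Gaussian law $\gamma$ on $V$, and $\Pi_0$ becomes $\mu\propto e^{-U}$ on $\{I+\epsilon X\succ0\}$, where
$$U(X)=\tfrac n2F(\epsilon X),\qquad F(Y)=\operatorname{tr}Y-\log\det(I+Y).$$
Extended by zero, $e^{-U}$ and $e^{-U/2}$ are $C^1$ on $V$ and decay exponentially together with their gradients. Integration by parts against $\mu$ therefore produces no boundary terms.

Define trilinear forms on $V$ by
$$T_{R_1,R_2,R_3}[A_1,A_2,A_3]=\operatorname{tr}(R_1A_1R_2A_2R_3A_3),\qquad T=T_{I,I,I}.$$
The tensor $T$ is symmetric and $|T|^2=\kappa$. Differentiation gives
$$\nabla U=P(XR)=X-\epsilon P(X^2R),\quad \nabla^2U[A,A]=\operatorname{tr}(RARA),\quad \nabla^3U=-2\epsilon T_{R,R,R}.\tag{2}$$
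Let $K=\{X\in V:\epsilon|X|<1/2\}$. On $K$ we have $\frac23I\preceq R\preceq2I$, and hence $\frac49\preceq\nabla^2U\preceq4$. A subscript $K$ on a measure denotes conditioning on $K$.

We use three standard facts.

**(F1) Poincaré and log-Sobolev inequalities** (Brascamp–Lieb, Bakry–Émery; see [13]). Let $\rho\propto e^{-u}$ on an open convex set, with $\nabla^2u\succeq a>0$. Then $\operatorname{Var}_\rho f\le a^{-1}\mathbb E_\rho|\nabla f|^2$. Together with Pinsker's inequality, the log-Sobolev inequality gives
$$\mathrm{TV}(\rho',\rho)^2\le\frac1{4a}\mathbb E_{\rho'}\Big|\nabla\log\frac{d\rho'}{d\rho}\Big|^2$$
whenever $\sqrt{d\rho'/d\rho}$ is $C^1$.

**(F2) Borell's lemma** [14]. If $\rho$ is log-concave, $\zeta$ is linear and $\rho(|\zeta|\le4)\ge3/4$, then $\rho(|\zeta|>4x)\le3^{-(x+1)/2}$ for $x\ge1$. In particular, $\mathbb E_\rho\zeta^2\le C$.

**(F3) Hypercontractivity** [15, Chapter 5]. A polynomial $\psi$ of degree at most 3 in Gaussian variables satisfies $\|\psi\|_4\le3^{3/2}\|\psi\|_2$. By the Paley–Zygmund inequality, $\mathbb P(|\psi|\ge\frac12\|\psi\|_2)\ge1/1296$.

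Set $c_0=1/1440$ and $r=|\log(I+\epsilon X)|$.

**Lemma 6 (localization).** If $d\le c_0n$, then
$$\mathbb E_\mu\big[e^{c_0nr};\ \epsilon|X|\ge\tfrac13\big]\le e^{-n/300},\qquad \gamma(\epsilon|X|\ge\tfrac13)\le e^{-n/300},\tag{3}$$
$$\mathbb E_\mu\big[1+|X|^2+|\nabla U|^2;\ K^c\big]\le Ce^{-cn},\tag{4}$$
$$\mathbb E_\mu\operatorname{tr}(X^2R)=d,\qquad \mathbb E_{\mu_K}|X|^2\le3d.\tag{5}$$

*Proof.* Write $Y=\epsilon X$. Considering eigenvalues gives
$$|Y|^2/3\le F(Y)\le|Y|^2\qquad\text{for }|Y|\le1/2.\tag{6}$$
By convexity, $F(Y)\ge|Y|/9\ge1/27$ when $|Y|\ge1/3$.

In terms of the eigenvalues $x_j$ of $\log(I+Y)$, we have $F=\sum_j(e^{x_j}-1-x_j)$. This is convex in $x$ and at least $|x|^2/3$ on the unit ball, so $F\ge r/3$ when $r\ge1$. Thus on $\{|Y|\ge1/3\}$ we have $r\le27F$, and
$$e^{c_0nr-nF/2}\le e^{-nF/4}\le e^{-n/216}e^{-n|Y|/72}.$$
Let $v_d$ be the volume of the unit ball. The right side has integral $e^{-n/216}v_d\,d!\,(72/n)^d$ over $V$. By (6), the normalizing integral $\int e^{-nF/2}dY$ is at least $v_d20^{-d}e^{-n/800}$. The ratio is at most $e^{-n/300}(1440d/n)^d$, which proves the first bound in (3). The second follows from $\mathbb E_\gamma e^{|X|^2/4}=2^{d/2}$.

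Both $\epsilon|X|$ and $\epsilon|\nabla U|\le|I-R|$ are at most $e^r$, so (3) implies (4).

Integration by parts gives $\mathbb E_\mu\langle X,\nabla U\rangle=d$. The integrand $\operatorname{tr}(X^2R)$ is nonnegative everywhere and at least $\frac23|X|^2$ on $K$. Since $\mu(K)\ge1/2$, (5) follows. ∎

The next lemma is the reason our remainder is $d/n$ rather than $d^2/n$.

**Lemma 7 (stability of the cubic tensor).** If $R_1,R_2,R_3$ are symmetric with $\|R_j\|\le4$, then
$$|T_{R_1,R_2,R_3}-T|\le16\sqrt d\,\sum_{j=1}^3|R_j-I|.$$

*Proof.* Fix a matrix $Q$ and an index $j$. The numbers $\operatorname{tr}(QB_iR_2B_jR_3B_k)$, indexed by $(i,k)$, are matrix entries of the operator $A\mapsto QA(R_2B_jR_3)$ on $\mathbb R^{p\times p}$ with respect to an orthonormal family. This operator has Hilbert–Schmidt norm $|Q|\,|R_2B_jR_3|\le16|Q|$. Summing squares over $j$ gives $|T_{Q,R_2,R_3}|\le16\sqrt d\,|Q|$.

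By cyclicity of the trace, the same bound holds with $Q$ in either of the other positions. Now replace $R_1,R_2,R_3$ by $I$ one at a time. ∎

On $K$ we have $|R-I|\le2\epsilon|X|$. So for $d\le c_0n$, (2), (5) and Lemma 7 give
$$\mathbb E_{\mu_K}|\nabla^3U+2\epsilon T|^2\le C\epsilon^4d\,\mathbb E_{\mu_K}|X|^2\le Cd^2/n^2.\tag{7}$$

## 4. Proof of Theorem 2

### Upper bound

Since $D\ge4d$, we may assume $d\le c_0n$. Put $M=\sum_iB_i^2$, which does not depend on the orthonormal basis. Wick's formula and Cauchy–Schwarz give
$$\mathbb E_\gamma\operatorname{tr}X^4=\sum_{i,j}\big(2\operatorname{tr}(B_i^2B_j^2)+\operatorname{tr}(B_iB_jB_iB_j)\big)\le3|M|^2.\tag{8}$$
By (F1) and (2),
$$\mathrm{TV}(\gamma_K,\mu_K)^2\le C\epsilon^2\,\mathbb E_{\gamma_K}|X^2R|^2\le C|M|^2/n .$$

Let $\lambda_-\le\lambda_+$ be the extreme eigenvalues of $\hat\Sigma$. The singular value decomposition of $J:\mathcal M_G\to V$ lets us take $B_i=JW_i/s_i$, where $(W_i)$ is an orthonormal basis of $\mathcal M_G$ and $s_i\ge\lambda_-$. Computing in the coordinate basis gives $\sum_iW_i^2=\operatorname{diag}(1+\frac12\deg j)_{j\le p}$, which has norm $\sqrt D/2$. Therefore
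$$0\preceq M\preceq\lambda_+\lambda_-^{-2}\,\hat\Sigma^{1/2}\Big(\sum_iW_i^2\Big)\hat\Sigma^{1/2},\qquad |M|\le\tfrac12\chi^2\sqrt D .$$
By (3), removing the conditioning costs at most $2e^{-n/300}$. This proves the upper bound.

### Lower bounds

Here we make no assumption on $d/n$. We use the invariance of $\mathcal M_G$ under rescaling of the coordinates.

Let $W=\operatorname{diag}(w_i)$ with $w_i>0$. Put $g=\hat\Sigma^{1/2}W\hat\Sigma^{-1/2}$ and $A=g+g^\top$, and scale $W$ so that $|A|=1$. Since $|A|^2=2|g|^2+2\sum w_i^2$, we have $|g|\le1/\sqrt2$. The affine vector field
$$v(X)=g(I+\epsilon X)+(I+\epsilon X)g^\top=J(W\Omega+\Omega W)$$
takes values in $V$. In particular, $A=v(0)\in V$. The map $\Omega\mapsto W\Omega+\Omega W$ multiplies the $(i,j)$ entry by $w_i+w_j$, so
$$\operatorname{div}v=s:=\epsilon\sum_iw_i(2+\deg i).$$

Put $\xi=\langle A,X\rangle$ and $\zeta=\langle Ag+g^\top A,X\rangle$. Then
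$$\langle\nabla U,v\rangle=\operatorname{tr}(XRv)=\xi,\qquad \langle A,v\rangle=1+\epsilon\zeta .$$
Let $\varphi(x)=x^2e^{-x^2}$. The identity $\int\operatorname{div}(\varphi(\xi)\,v\,e^{-U})=0$ reads
$$s\,\mathbb E_\mu\varphi(\xi)=\mathbb E_\mu[\xi\varphi(\xi)-\varphi'(\xi)]-\epsilon\,\mathbb E_\mu[\zeta\varphi'(\xi)].\tag{9}$$

Under $\gamma$, the pair $(\xi,\zeta)$ is centred Gaussian with $\operatorname{Var}\xi=1$ and $\operatorname{Var}\zeta\le2$. Direct calculation gives $\mathbb E_\gamma\varphi(\xi)=3^{-3/2}$ and $\mathbb E_\gamma\varphi''(\xi)=\mathbb E_\gamma[(\xi^2-1)\varphi(\xi)]=0$. Gaussian integration by parts then gives
$$\mathbb E_\gamma[\xi\varphi(\xi)-\varphi'(\xi)]=0,\qquad \mathbb E_\gamma[\zeta\varphi'(\xi)]=\operatorname{Cov}_\gamma(\zeta,\xi)\,\mathbb E_\gamma\varphi''(\xi)=0 .$$

Let $\tau=\mathrm{TV}(\mu,\gamma)$, and suppose $\tau\le1/8$. Since $0\le\varphi\le1/e$, we have $\mathbb E_\mu\varphi(\xi)\ge3^{-3/2}-\tau/e\ge c$. The first term on the right of (9) is at most $C\tau$ in absolute value, because its integrand is bounded.

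For the second term, Chebyshev's inequality under $\gamma$ gives $\mu(|\zeta|>4)\le\frac18+\tau\le\frac14$. So $\mathbb E_\mu\zeta^2\le C$ by (F2). Cauchy–Schwarz with respect to the measure $|\mu-\gamma|$ gives
$$|\mathbb E_\mu[\zeta\varphi'(\xi)]|\le C\sqrt\tau\,(\mathbb E_\mu\zeta^2+\mathbb E_\gamma\zeta^2)^{1/2}\le C\sqrt\tau .$$
Thus $s\le C(\tau+\epsilon\sqrt\tau)$. Including the case $\tau>1/8$, we obtain
$$\tau\ge c\min\{1,\ s,\ s^2/\epsilon^2\}.$$

Take first $w_i\propto2+\deg i$. Since $1=|A|\le2\sqrt\chi\,|W|$, we get $s=\epsilon|W|\sqrt D\ge\frac12\epsilon\sqrt{D/\chi}$. This gives the first lower bound.

Take next $W=I/(2\sqrt p)$. Then $s=\epsilon d/\sqrt p\ge\epsilon\sqrt d$, which gives the second. ∎

## 5. Proof of Theorem 3

The symmetric matrix $\mathcal K=\sum_iB_i\otimes B_i$, formed with Kronecker products, satisfies $\operatorname{tr}\mathcal K^2=d$ and $\operatorname{tr}\mathcal K^3=\kappa$. Hence $\kappa\le d^{3/2}$.

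The remaining bounds are trivial if $d>c_0n$, so assume $d\le c_0n$.

### Upper bound

Put $\Delta^2=\kappa/n+d^2/n^2$, $H=\mathbb E_{\mu_K}\nabla^2U$ and $z=\mathbb E_{\mu_K}(\nabla U-HX)$. Apply the Poincaré inequality twice, coordinatewise, and then use (7):
$$\mathbb E_{\mu_K}|\nabla U-HX-z|^2\le C\,\mathbb E_{\mu_K}|\nabla^2U-H|^2\le C\,\mathbb E_{\mu_K}|\nabla^3U|^2\le C\Delta^2 .$$
We have $\|H\|\le4$, $|z|\le C\sqrt n$ and $\Delta\ge1/n$. So by (4), $\mathbb E_\mu|\nabla U-HX-z|^2\le C\Delta^2$ as well.

Let $\bar X$ and $\Gamma$ be the mean and covariance operator of $\mu$. Integration by parts gives
$$\mathbb E_\mu\nabla U=0,\qquad \mathbb E_\mu[\nabla U\otimes(X-\bar X)]=\mathrm{Id}_V .$$
Hence $\Gamma^{-1}(X-\bar X)$ is the orthogonal projection of $\nabla U$ onto the affine maps in $L^2(\mu;V)$. Consequently
$$\mathbb E_\mu|\nabla U-\Gamma^{-1}(X-\bar X)|^2\le C\Delta^2 .$$
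The Poincaré inequality for $\mu_K$ and (4) give $\|\Gamma\|\le C$. Now (F1), with $\rho=N(\bar X,\Gamma)$ and $\rho'=\mu$, yields $\mathrm{TV}(\Pi_0,N_*)\le C\Delta$.

### Lower bound

**Lemma 8 (no Gaussian absorbs a cubic term).** Let $\rho\propto e^{-u}$ on a bounded open convex set $\mathcal O\subset\mathbb R^d$. Suppose that $u$ is smooth near the closure of $\mathcal O$ and that $0<a\preceq\nabla^2u\preceq a'$ on $\mathcal O$. Let $\mathcal T$ be a symmetric 3-tensor, and put $\delta^2=\mathbb E_\rho|\nabla^3u-\mathcal T|^2$. Then every Gaussian law $N$ satisfies
$$\mathrm{TV}(\rho,N)\ge c_1\min\{1,|\mathcal T|\}-\delta,$$
where $c_1>0$ depends only on $a$ and $a'$.

*Proof.* Let $\tau=\mathrm{TV}(\rho,N)$ and $\eta=10^{-4}$. We may assume $\tau\le\eta$. Then $N$ is nondegenerate, and $\tau>0$ because $\mathcal O$ is bounded. Let $f=\log(d\rho/dN)$, with $f=-\infty$ outside $\mathcal O$. Since $\mathbb E_N|e^f-1|=2\tau$, Markov's inequality gives
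$$N(|f|>x)\le4\tau/x\qquad(0<x\le1).\tag{10}$$

*Step 1: the covariance of $N$ is bounded below.* Let $v$ be a unit eigenvector of the covariance, with eigenvalue $\sigma^2$. Let $Z\sim N$. The laws of $Z\pm\sigma v$ have densities with respect to $N$ whose second moment is $e$. By (10) and Cauchy–Schwarz, the probability that $|f|>1/8$ at one or more of the points $Z,Z+\sigma v,Z-\sigma v$ is at most $32\eta+2\sqrt{32e\eta}<1$.

So there is a point $z$ such that $|f|\le1/8$ at $z$ and at $z\pm\sigma v$. These points, and the segment joining them, lie in $\mathcal O$. Hence
$$\tfrac12\ge f(z+\sigma v)+f(z-\sigma v)-2f(z)\ge1-a'\sigma^2 ,$$
and $\sigma^2\ge1/(2a')$.

*Step 2: $f$ is close to a cubic polynomial.* Subtract from $u(x)-\frac16\mathcal T[x,x,x]$ a polynomial of degree at most 2, chosen so that the remainder $w$ satisfies $\mathbb E_\rho w=0$, $\mathbb E_\rho\nabla w=0$ and $\mathbb E_\rho\nabla^2w=0$. Three applications of the Poincaré inequality give $\mathbb E_\rho w^2\le a^{-3}\delta^2$. Therefore
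$$N\big(\mathcal O\cap\{|w|>\delta/\sqrt{a^3\eta}\}\big)\le\eta+\tau\le2\eta .$$
On $\mathcal O$, the function $f+w$ equals a polynomial $\psi$ with cubic part $-\frac16\mathcal T[x,x,x]$. Taking $x=\tau/\eta$ in (10), we get
$$N\big(|\psi|>\tau/\eta+\delta/\sqrt{a^3\eta}\big)\le6\eta<1/1296 .$$
By (F3), $\|\psi\|_{L^2(N)}\le2\tau/\eta+2\delta/\sqrt{a^3\eta}$.

*Step 3: conclusion.* Expand $\psi$ in Hermite polynomials for $N$. By Step 1, its component of degree 3 has squared norm at least $\frac16(2a')^{-3}|\mathcal T|^2$. Thus $|\mathcal T|\le C(a,a')(\tau+\delta)$, which proves the lemma. ∎

Apply Lemma 8 to $\mu_K$ with $\mathcal T=-2\epsilon T$. By (7), $\delta\le Cd/n$. By (3), $\mathrm{TV}(\mu,\mu_K)\le e^{-n/300}\le Cd/n$. This completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 4

Let $G_j$ be the subgraph induced on $[j]=\{1,\dots,j\}$. Taking the Schur complement of the last diagonal entry of $\Omega\in\mathcal P_G$ changes only entries inside the clique $\mathrm{pa}(p)$. By induction,
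$$\big((\Omega^{-1})_{[j]}\big)^{-1}\in\mathcal P_{G_j}\qquad\text{for all }\Omega\in\mathcal P_G\text{ and }j\le p.\tag{11}$$

### The value of $\kappa$

Let $u_1,\dots,u_p$ be the columns of $\hat\Sigma^{1/2}$, and let $f_1,\dots,f_p$ be their Gram–Schmidt orthonormalization. Put $E_i=\operatorname{span}\{u_j:j\in\mathrm{pa}(i)\}$. For a subspace $E$, let $\mathrm{Sym}(E)$ be the space of symmetric matrices with range in $E$.

The nonzero vector $\sum_{j\le i}((\hat\Sigma_{[i]})^{-1})_{ij}u_j$ is orthogonal to $u_1,\dots,u_{i-1}$, so it is a multiple of $f_i$. By (11), it involves only indices $j\in\mathrm{fa}(i)$. Hence
$$\operatorname{span}\{u_j:j\in\mathrm{fa}(i)\}=E_i\oplus\mathbb Rf_i .$$
Let $V_i$ be the orthogonal complement of $\mathrm{Sym}(E_i)$ in $\mathrm{Sym}(E_i\oplus\mathbb Rf_i)$. If $z_1,\dots,z_{k_i}$ is an orthonormal basis of $E_i$, then $V_i$ has the orthonormal basis
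$$A_0=f_if_i^\top,\qquad A_l=(f_iz_l^\top+z_lf_i^\top)/\sqrt2\quad(1\le l\le k_i).$$
Since $\mathrm{fa}(i)$ is a clique, $V_i\subset J\mathcal M_{G_i}$, where matrices are padded by zeros. Every $B\in J\mathcal M_{G_{i-1}}$ satisfies $Bf_i=0$ and is therefore orthogonal to $V_i$. Counting dimensions gives orthogonal decompositions
$$V=\bigoplus_{i\le p}V_i,\qquad \bigoplus_{j<i}V_j=J\mathcal M_{G_{i-1}}\supset\mathrm{Sym}(E_i).$$

Compute $\kappa$ in the resulting basis. Consider the ordered triples whose largest block index is $i$, and write $k=k_i$.

* If exactly one factor lies in $V_i$, the trace is zero, because the other two factors annihilate $f_i$.
* If exactly two factors lie in $V_i$, the only nonzero traces are $\operatorname{tr}(A_lA_{l'}B)=\frac12z_l^\top Bz_{l'}$ with $l,l'\ge1$. Summing their squares over $l,l'$ and the earlier basis elements $B$ gives $\frac14\dim\mathrm{Sym}(E_i)=k(k+1)/8$. There are three positions for $B$.
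* If all three factors lie in $V_i$, the nonzero traces are $\operatorname{tr}A_0^3=1$ and, in three orders, $\operatorname{tr}(A_0A_l^2)=\frac12$. They contribute $1+3k/4$.

The total contribution of block $i$ is
$$\kappa_i=\frac{3k_i^2+9k_i+8}{8}=1+\frac32k_i+\frac34\binom{k_i}2 .$$
Since $\sum k_i=m$ and $\sum\binom{k_i}2=t$, the formula for $\kappa$ follows.

### Upper bound

We use the classical normalizing constant for decomposable graphs [16]. As a function of $\Theta\succ0$,
$$\int_{\mathcal P_G}\det(\Omega)^{n/2}e^{-\frac n2\operatorname{tr}\Theta\Omega}\,d\Omega\ \propto\ \prod_i\frac{\det(\Theta_{\mathrm{pa}(i)})^{(n+k_i+1)/2}}{\det(\Theta_{\mathrm{fa}(i)})^{(n+k_i+2)/2}} .$$
Differentiate the logarithm at $\Theta=\hat\Sigma$, which agrees with $S$ on every clique. This shows that $\tilde\Omega$ is the mean of $\Pi_0$. So in the coordinate $X$, the law $\Phi_{\tilde\Omega}$ is $N(\bar X,\mathrm{Id})$.

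Let $Q_i$ and $Q_i'$ be the orthogonal projections onto $E_i$ and $E_i\oplus\mathbb Rf_i$. For small $A\in V$, the choice $\Theta=\hat\Sigma^{1/2}(I+A)\hat\Sigma^{1/2}$ gives
$$\log\mathbb E_\mu e^{-\frac n2\langle A,I+\epsilon X\rangle}=\sum_i\Big[\tfrac{n+k_i+1}2\log\det(I+Q_iAQ_i)-\tfrac{n+k_i+2}2\log\det(I+Q_i'AQ_i')\Big].$$
If $A^{(i)}$ is the component of $A$ in $V_i$, then $|Q_i'AQ_i'|^2=|Q_iAQ_i|^2+|A^{(i)}|^2$. Comparing quadratic terms gives
$$\langle A,\Gamma A\rangle=|A|^2+\frac1n\sum_i\Big[(k_i+2)|A^{(i)}|^2+|Q_iAQ_i|^2\Big].$$
Thus $\Gamma\succeq\mathrm{Id}$, and
$$\operatorname{tr}(\Gamma-\mathrm{Id})=\frac1n\sum_i\Big[(k_i+2)(k_i+1)+\frac{k_i(k_i+1)}2\Big]\le\frac{4\kappa}n .$$
The Kullback–Leibler divergence of $N(\bar X,\Gamma)$ from $N(\bar X,\mathrm{Id})$ is $\frac12[\operatorname{tr}(\Gamma-\mathrm{Id})-\log\det\Gamma]\le2\kappa/n$. By Pinsker's inequality, $\mathrm{TV}(N_*,\Phi_{\tilde\Omega})\le\sqrt{\kappa/n}$.

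We may assume $\kappa\le n$. Then $d/n\le\kappa/n\le\sqrt{\kappa/n}$, and Theorem 3 completes the upper bound.

### Lower bound

Let $\kappa^{(j)}=\sum_{i\le j}\kappa_i$, which is the value of $\kappa$ for $G_j$. It is at least $\dim\mathcal M_{G_j}$. By Theorem 3 there is therefore an absolute $\theta\in(0,1)$ with the following property: if $\kappa^{(j)}\le\theta n$, then the flat-prior posterior for $G_j$ is at distance at least $c\sqrt{\kappa^{(j)}/n}$ from every Gaussian law.

We have $\kappa^{(1)}=1\le\theta n$. Since $\mathrm{pa}(j+1)$ is a clique of $G_j$, we also have $\kappa_{j+1}\le1+\frac32\kappa^{(j)}$, and so $\kappa^{(j+1)}\le4\kappa^{(j)}$. The largest $j\le p$ with $\kappa^{(j)}\le\theta n$ thus satisfies
$$\kappa^{(j)}\ge\min\{\kappa,\theta n/4\}.$$

Condition $\Pi_0$ on all entries outside the leading $j\times j$ block. By (11) and the Schur determinant formula, the conditional law of that block is a translate of the flat-prior posterior for $(G_j,n,S_{[j]})$. The maximum likelihood estimator for this smaller model exists and equals $(\hat\Sigma_{[j]})^{-1}$.

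A degenerate Gaussian law is at distance 1 from $\Pi_0$. For a nondegenerate $N$, the corresponding conditional laws are Gaussian. By the triangle inequality, the $\Pi_0$-average of the distance between the two conditional laws is at most $2\,\mathrm{TV}(\Pi_0,N)$. Hence $2\,\mathrm{TV}(\Pi_0,N)\ge c\sqrt{\kappa^{(j)}/n}$, as required. ∎

## 7. The covariance matrix

Inversion is not affine, so the covariance matrix needs its own argument.

**Proposition 9.** Let $G$ be complete and $S\succ0$. Then, with $N$ ranging over Gaussian laws on symmetric matrices,
$$c\min\{1,\sqrt{p^3/n}\}\le\inf_N\mathrm{TV}(\Pi_0^{\rm cov},N)\le\mathrm{TV}(\Pi_0^{\rm cov},\Phi^{\rm cov})\le C\sqrt{p^3/n}.$$

*Proof.* First assume $d\le c_0n$. Otherwise the upper bound is trivial. Define $X'$ by $S^{-1/2}\Sigma S^{-1/2}=I+\epsilon X'$, so that $X'=-XR$. In this coordinate $\Phi^{\rm cov}$ is $\gamma$. Let $\mu'$ be the law of $X'$ under $\mu$.

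If $\epsilon|X|<1/3$, then $X'\in K$. So $\mu'(K^c)\le e^{-n/300}$ by (3). If $X'\in K$, then $R=I+\epsilon X'\preceq\frac32I$, and hence $|X'|^2\le\frac32\operatorname{tr}(X^2R)$. By (5), the second moment of $\mu'_K$ is at most $3d$.

Now rename the variable $X$, and again write $R=(I+\epsilon X)^{-1}$. Inversion has Jacobian $\det^{-(p+1)}$, so $\mu'\propto e^{-U'}$ with
$$U'=\epsilon^{-2}\big(\operatorname{tr}R+\alpha\log\det(I+\epsilon X)\big),\qquad\alpha=1+\epsilon^2(p+1)\in[1,\tfrac76].$$
Differentiation gives
$$\nabla U'-X=-\epsilon X^2R(I+R)+\epsilon(p+1)R,$$
$$\nabla^2U'[A,A]=\sum_{i,j}r_ir_j(r_i+r_j-\alpha)A_{ij}^2,$$
$$\nabla^3U'=2\epsilon\big(\alpha T_{R,R,R}-T_{R^2,R,R}-T_{R,R^2,R}-T_{R,R,R^2}\big).$$
The second formula is written in an eigenbasis of $R$, whose eigenvalues $r_i$ lie in $[\frac23,2]$ on $K$. So $\frac2{27}\preceq\nabla^2U'\preceq12$ on $K$.

For the complete graph, $M=\frac{p+1}2I$. By (F1) and (8),
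$$\mathrm{TV}(\gamma_K,\mu_K')^2\le C\epsilon^2\big(\mathbb E_\gamma\operatorname{tr}X^4+p^3\big)\le Cp^3/n .$$
Together with the tail bounds, this proves the upper bound.

Apply Lemma 8 to $\mu'_K$ with $\mathcal T=2\epsilon(\alpha-3)T$. Lemma 7 and the second moment bound give $\delta\le Cd/n$, exactly as in (7). Theorem 4 gives $\kappa=(p^3+3p^2+4p)/8$. Hence
$$\inf_N\mathrm{TV}(\Pi_0^{\rm cov},N)\ge c\min\{1,\sqrt{p^3/n}\}-Cp^2/n .$$
For $p\le n^{1/3}$ and $n\ge n_0$, the condition $d\le c_0n$ holds and the last term is absorbed by the first.

For $p>n^{1/3}$, put $k=\lfloor n^{1/3}\rfloor$. Under $\Pi_0$ we have $\Sigma\sim IW_p(n+p+1,nS)$. Its leading $k\times k$ block has law $IW_k(n+k+1,nS_{[k]})$, which is $\Pi_0^{\rm cov}$ in dimension $k$. Taking marginals preserves Gaussianity and does not increase total variation. The case already proved therefore gives a constant lower bound. ∎

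## 8. Priors, sampling, and the remaining proofs

**Lemma 10 (changing the prior).** Let $\pi\in\mathcal C(L)$, and suppose the eigenvalues of $\hat\Omega$ lie in $[1/\Lambda,\Lambda]$. There are constants $c_\Lambda,C_\Lambda>0$ such that, if $d\le c_0n$ and $L^2p\le c_\Lambda n$, then $\Pi$ is proper and
$$\mathrm{TV}(\Pi,\Pi_0)\le C_\Lambda L\sqrt{p/n}.$$

*Proof.* Let $h(X)=\log\pi(\Omega)-\log\pi(\hat\Omega)$, so that $\Pi\propto e^h\mu$ in the coordinate $X$. Then
$$\nabla h=\epsilon P\big(bR-\hat\Omega^{1/2}\nabla q(\Omega)\hat\Omega^{1/2}\big).$$
On $K$, the matrix in parentheses has operator norm at most $C_\Lambda L$. So $|\nabla h|\le C_\Lambda\epsilon L\sqrt p$ on $K$, and (F1) gives $\mathrm{TV}(\Pi_K,\mu_K)\le C_\Lambda L\sqrt{p/n}$. If $c_\Lambda$ is small, we also have $|h|\le\sqrt n$ on $K$.

For any $\Omega\in\mathcal P_G$ we have $\Omega\succeq e^{-r}\hat\Omega$. Since $q$ is increasing in the positive semidefinite order,
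$$q(\hat\Omega)-q(\Omega)\le q(\hat\Omega)-q(e^{-r}\hat\Omega)=\int_0^r\big\langle\nabla q(e^{-x}\hat\Omega),e^{-x}\hat\Omega\big\rangle\,dx\le\Lambda(1+\Lambda)Lpr .$$
Also $b\log\det(I+\epsilon X)\le L\sqrt p\,r$. So $h\le c_0nr$ everywhere if $c_\Lambda$ is small. By (3), $\Pi$ is proper and
$$\Pi(K^c)\le\frac{\mathbb E_\mu[e^h;K^c]}{\mathbb E_\mu[e^h;K]}\le2e^{\sqrt n-n/300}.$$
Removing the conditioning proves the lemma. ∎

**The priors of [1].** We check that they lie in $\mathcal C(L)$. In the last three cases $b=(\nu-2)/2$, and we allow $0<\nu=O(p)$.

* *$G$-Wishart.* Here $b=\beta/2$ and $\nabla q=\Psi/2$. So $L=O(1)$ when $\beta$ and $\|\Psi\|$ are bounded.
* *Inverse Wishart.* Again $\nabla q=\Psi/2$. So $L=O(p)$ when $\|\Psi\|=O(p)$.
* *Matrix-$F$.* Here $\nabla q=\frac12(\nu^*+\nu+p-1)(\Omega+\Psi^{-1})^{-1}$. So $L=O(p)$ when $\nu^*=O(p)$, for any $\Psi\succ0$.
* *Diagonal scale mixtures.* With $a=(\nu+p-1)/2$,
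$$e^{-q(\Omega)}=\prod_i\int_0^\infty x^ae^{-\lambda_ix}\pi_i(x)\,dx,\qquad\lambda_i=c_\nu\Omega_{ii}/2,$$
where each mixing density $\pi_i$ is nonincreasing on $(x_0,\infty)$. The matrix $\nabla q$ is diagonal. Its $i$th entry is $c_\nu/2$ times the mean of the density proportional to $x^ae^{-\lambda_ix}\pi_i(x)$.

  Conditionally on $x>x_0$, the density of $z=x-x_0$ is proportional to the $\mathrm{Gamma}(a+1,\lambda_i)$ density times the nonincreasing function $(1+x_0/z)^a\pi_i(z+x_0)$. So the mean of $x$ is at most $x_0+(a+1)/\lambda_i$, and
$$0\le(\nabla q)_{ii}\le\tfrac12c_\nu x_0+(a+1)/\Omega_{ii}.$$
Since $1/\Omega_{ii}\le\|\Omega^{-1}\|$, we get $L=O(p)$ whenever $c_\nu x_0=O(p)$.

**Lemma 11.** Assume (S) and $d=o(n)$. With probability tending to 1, $\hat\Omega$ exists and $\frac12\Omega_0\preceq\hat\Omega\preceq\frac32\Omega_0$.

*Proof.* Let $Z$ be the orthogonal projection of $S-\Omega_0^{-1}$ onto $\mathcal M_G$. Then $\mathbb E|Z|^2\le2\Lambda d/n\to0$. Let $\Omega=\Omega_0^{1/2}(I+Y)\Omega_0^{1/2}\in\mathcal M_G$ with $|Y|=1/2$. By (6),
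$$\tfrac2n\big(\ell(\Omega_0)-\ell(\Omega)\big)=F(Y)+\langle Z,\Omega-\Omega_0\rangle\ge\tfrac1{12}-\tfrac12\Lambda|Z| .$$
When the right side is positive, the strictly concave function $\ell$ attains its maximum in $\{|Y|<1/2\}$. ∎

**Proof of Theorem 1.** (a) For the complete graph, $D=p(p+1)^2$. Combine Lemmas 10 and 11 with Theorem 2 and Proposition 9. Here we use $\mathrm{TV}(\Pi^{\rm cov},\Pi_0^{\rm cov})=\mathrm{TV}(\Pi,\Pi_0)$, which holds because inversion is a bijection.

(b) Lebesgue measure in $\Sigma$ corresponds to the prior $\det(\Omega)^{-p-1}\in\mathcal C(p+1)$. Let $\Pi_1^{\rm cov}$ be its posterior. By (a), $\mathrm{TV}(\Pi_1^{\rm cov},\Phi^{\rm cov})\to0$.

Under $\Phi^{\rm cov}$ we have $\|\Sigma-S\|\le\epsilon\|S\|\|X\|$ with $X\sim\gamma$. The standard bound $\gamma(\|X\|>C\sqrt p+x)\le e^{-x^2/2}$, together with (3) and Lemma 11, gives $\Phi^{\rm cov}(\mathcal B)\to1$. Hence both $\Pi^{\rm cov}$ and $\Pi_1^{\rm cov}$ concentrate on $\mathcal B$. By flatness, their conditional laws on $\mathcal B$ have a density ratio that tends uniformly to 1. This proves the claim for $\Sigma$. For $\Omega$, use $\Pi_0$ as the reference posterior in the same argument.

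(c) Apply (1) with $\beta=\nu-2$, and then the lower bounds of Theorem 4 and Proposition 9. ∎

**Proof of Corollary 5.** (a) If $D=o(n)$, then $d=o(n)$. By Lemma 11, $\chi\le3\Lambda^2$ with probability tending to 1, and the upper bound of Theorem 2 applies. Conversely, suppose the distance tends to 0. The second lower bound of Theorem 2 forces $d=o(n)$. Lemma 11 then bounds $\chi$, and the first lower bound forces $D=o(n)$.

Part (b) follows from Theorem 4 and Lemma 11. Part (c) follows from (a), (b) and Lemmas 10 and 11. For (d), the distance between the model-averaged posterior and the posterior given $G$ is at most the posterior probability of the other graphs. ∎

## 9. Scope

The lower bounds are proved for flat and conjugate priors, and for the priors covered by Corollary 5(c). They show that the exponent in Theorem 1(a) is optimal for the class of priors considered. They do not assert necessity separately for each mixture prior. For non-decomposable graphs, Theorem 3 shows that $\kappa=o(n)$ is the exact criterion for the existence of a Gaussian approximation only within the range $d=o(n)$. Theorems 2 and 4 have no such restriction.
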